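\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[table]{xcolor}
\usepackage{natbib}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\TV}{TV}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\definecolor{Gray}{gray}{0.85}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
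\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Decentralized Learning of Nash Equilibria in Succinct Games\\ with Bandit Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds players need to find a Nash equilibrium when each of them sees only her own actions and noisy rewards. Polynomial bounds are known for congestion games and a few other classes, and they rely on a potential function or on monotonicity. We show that no such structure is needed. Consider any class of $m$-player games with description length $D$. If one player can learn an $\epsilon$-best response to fixed opponents in $N$ rounds, then all players can learn a $2\epsilon$-approximate Nash equilibrium in $\tO(m^6D^4N/\epsilon^2)$ rounds. They run the same program and have no identities, shared randomness or communication. When rewards are linear in $d$ features of a player's own action, $\tO(m^6d^2D^3/\epsilon^2)$ rounds suffice. This rate is optimal in $\epsilon$, and it holds for standard, weighted and player-specific congestion games as well as for polymatrix, graphical and extensive-form games. We obtain the same rate in $\epsilon$ for succinct general-sum Markov games and, by a separate argument, for independent Markov congestion games. All of our bounds concern samples rather than computation.
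\end{abstract}

\section{Introduction}

A Nash equilibrium (NE) predicts the behavior of selfish players only if they can arrive at it. In many systems they must do so with very little information. A driver knows which route she took and how long the trip lasted, but she does not see the other drivers' routes or know their preferences. This is the setting of \emph{decentralized learning with bandit feedback}. For unrestricted games the task is hopeless, since even a central authority needs a number of payoff queries exponential in the number of players \citep{rubinstein2016}. Positive results therefore have to use some property of the game.

Congestion games are a leading example. \citet{cui2022} proved that $m$ players who share $F$ facilities can approach an equilibrium in a number of rounds polynomial in $m$ and $F$, although each may have exponentially many actions. Their two algorithms use different properties. The centralized one uses the fact that the game has only $mF$ parameters. It needs order $\epsilon^{-2}$ rounds and extends to a Markov version of the game. The decentralized one climbs Rosenthal's potential function, needs order $\epsilon^{-6}$ rounds, and is given only for the static game.

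The same division runs through the literature. A short description is enough for a central authority \citep{goldberg2016}. Decentralized guarantees have needed aligned or opposed incentives, as in potential, zero-sum or monotone games, or else have settled for correlated equilibria. Such assumptions are fragile: a routing game can lose its potential as soon as two drivers experience the same congestion differently. This leads to the following question:
\begin{center}
\emph{Is a short description enough for decentralized players to learn a Nash equilibrium from bandit feedback?}
\end{center}
We show that it is, provided that each player could learn a best response if the others stood still. Neither condition can be dropped. Table~\ref{tab:compare} compares our results with earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
\hline
Algorithms & Games & Sample complexity & Solution\\
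\hline
Frank--Wolfe \citep{cui2022} & congestion & $m^{12}F^{12}/\epsilon^6$ & NE, best iterate\\
Gradient descent \citep{dadi2024} & congestion & $\poly(m,F)/\epsilon^5$ & NE, best iterate\\
Coordinate ascent \citep{song2022} & potential & $\poly(m,A)/\epsilon^3$ & NE\\
V-learning \citep{jin2021} & Markov & $\poly(S,A,H)/\epsilon^2$ & correlated\\
\rowcolor{Gray} Theorem~\ref{thm:linear} & congestion$^*$ & $m^9F^7/\epsilon^2$ & NE\\
\rowcolor{Gray} Theorem~\ref{thm:linear} & succinct, $d$-linear & $m^6d^2D^3/\epsilon^2$ & NE\\
\rowcolor{Gray} Theorem~\ref{thm:general} & succinct & $m^6D^4N/\epsilon^2$ & NE\\
\rowcolor{Gray} Theorem~\ref{thm:markov} & succinct Markov & $\poly(S,A,H)\,m^6D^3/\epsilon^2$ & Markov NE\\
\rowcolor{Gray} Theorem~\ref{thm:imcg} & Markov congestion$^\dagger$ & $\poly(m,F,\bar S,H)/\epsilon^2$ & Markov NE\\
\hline
\end{tabular}
\caption{Learning from one's own rewards, with logarithmic factors omitted and our results shaded. Here $D$ is the description length, $N$ the cost of learning a best response, $A$ the number of actions per player, $S$ the number of states, $H$ the horizon and $\bar S$ the total number of facility states. $^*$The action sets are commonly known or are the paths of a network. $^\dagger$The players know their indices and all action sets.}
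\label{tab:compare}
\end{table}

\subsection{Main Novelties and Contributions}

\textbf{1. Decentralized algorithm for fixed points.} Suppose that an unknown continuous map belongs to a finite family $\cC$, and that each player controls one block of its input and sees a noisy copy of one block of its output. We show that the players can find an approximate fixed point in $O(m\log(m|\cC|))$ stages (Theorem~\ref{thm:fixed}). Each player forecasts her next observation by a median over the situations she still considers possible. Brouwer's theorem makes the forecasts attached to all possible private histories consistent with each other. A player whose forecast fails can then discard half of her possibilities.

\noindent\textbf{2. Decentralized algorithms for succinct games.} We reduce the learning of a Nash equilibrium to single-agent learning, with overhead polynomial in the description length (Theorem~\ref{thm:general}). For linear rewards we obtain the optimal rate $\epsilon^{-2}$ (Theorem~\ref{thm:linear}). In both results every player outputs her part of one equilibrium, a guarantee that \citet{cui2022} list as an open direction. No action is ever chosen in order to send a message. As consequences we obtain no-regret dynamics with Nash regret $\tO(T^{2/3})$ in all succinct linear games, and one parameter-free rule whose learning time in any game is polynomial in the circuit size of that game.

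\noindent\textbf{3. Decentralized algorithms for Markov games.} The same method finds Markov Nash equilibria of succinct general-sum Markov games at rate $\epsilon^{-2}$, with no assumption on reachability (Theorem~\ref{thm:markov}). Independent Markov congestion games have exponentially many states, and for them we give a separate algorithm which does signal through play (Theorem~\ref{thm:imcg}).

Our algorithms consult a table of exponential size. Polynomial running time cannot be expected at this level of generality, because two-player games with inverse-polynomial accuracy are already PPAD-hard \citep{chen2009}.

\subsection{Motivating Examples}\label{sec:examples}

Section~\ref{sec:prelim} defines the description length $D$ and the dimension $d$. In the examples below, $D$ is obtained by counting real parameters and bits.

\begin{example}[{\bf Routing Games}]
Let $m$ drivers choose paths in a network with $F$ edges, so that $d=F$. The network and the terminals take $O((m+F)\log F)$ bits.

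\noindent$\bullet$ \textbf{Identical drivers.} The delay on an edge is an arbitrary function of its load, and $D=\tO(mF)$.

\noindent$\bullet$ \textbf{Cars and trucks.} Vehicles have integer weights up to $K$, delays depend on total weight, and $D=\tO(mKF)$.

\noindent$\bullet$ \textbf{Different preferences.} Each driver has her own cost function on each edge, and $D=\tO(m^2F)$.

\noindent The last two games need not have a potential function, but Theorem~\ref{thm:linear} applies to all three.
\end{example}

\begin{example}[{\bf Games on Graphs and Trees}]
With $A$ actions per player we can take $d=A$. Polymatrix games have $D=\tO(m^2A^2)$, and graphical games of degree $k$ have $D=\tO(mA^{k+1})$ even when the graph is unknown. Extensive-form games with perfect recall and $n$ nodes have $D=\tO(mn)$, and the sequence form gives $d\le n$. We know of no earlier polynomial bound for decentralized Nash learning from bandit feedback in the general-sum versions of these games.
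\end{example}

\section{Related Work}

\textbf{Congestion and Potential Games.} After \citet{cui2022}, no-regret dynamics with rate $\epsilon^{-5}$ were given by \citet{panageas2023} for semi-bandit feedback, by \citet{dadi2024} for bandit feedback, and by \citet{dong2024} for potential games. Coordinate ascent, in which the players take turns, achieves $\epsilon^{-3}$ in potential games \citep{song2022} and has been extended to congestion games \citep{cui2023}. \citet{michou2026} prove a last-iterate rate of $t^{-1/3}$ for symmetric congestion games with observed loads. All of these analyses use the potential. Unlike ours, several of them allow private action sets that have no short description.

\noindent\textbf{Centralized Learning.} The closest result to ours is due to \citet{goldberg2016}. They show that polynomially many payoff queries find an approximate equilibrium of any concisely represented game, by a halving argument in the style of \citet{littlestone1988}. Their learner selects the joint action and sees every payoff. \citet{chen2024} also use Brouwer's theorem to choose a query that removes a constant fraction of the candidates, for contraction maps. \citet{foster2023} develop a general theory of centralized equilibrium learning and leave the decentralized problem open.

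\noindent\textbf{Learning in General Games.} Uncoupled dynamics need exponential time in the worst case \citep{hart2010,babichenko2017}. Payoff-based rules such as regret testing \citep{foster2006,germano2007} reach equilibrium by random search, and \citet{babichenko2012} studies which completely uncoupled guarantees are possible in the limit. Bayesian learners also converge in the limit, both with observed actions \citep{jordan1991,kalai1993} and with private observations \citep{leike2016}. As in Jordan's process, our players respond myopically to beliefs that are tied together by a fixed point. The difference is that we obtain a polynomial worst-case bound from private noisy feedback.

\noindent\textbf{Markov Games.} In general-sum Markov games, decentralized algorithms are known to find correlated and coarse correlated equilibria \citep{jin2021,song2022}. \citet{cui2022} introduced independent Markov congestion games and solved them with a centralized algorithm. \citet{etesami2026} gives a practical decentralized algorithm for a discounted version. Its Nash gap contains a term that depends on how strongly actions affect transitions and does not vanish with time.

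\noindent\textbf{Techniques.} We borrow several tools. Random rounding as a way to remove the effect of noise comes from replicable learning \citep{impagliazzo2022}. We round with the exponential shifts of \citet{miller2013}, and Lemma~\ref{lem:shifts} is a form of a bound of \citet{miller2015}. Content and searching players recall the moods of \citet{young2009}. Signalling through actions, which we use only for Theorem~\ref{thm:imcg}, appears in \citet{babichenko2012} and \citet{boursier2019}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Games and Feedback.} A game $G$ has $m$ players with finite action sets $\A_1,\dots,\A_m$. When the joint action is $\bm a$, player $i$ receives a private observation from a finite set, with law $P_i(\cdot\mid\bm a)$. The observation includes a reward in $[0,1]$ with mean $u_i(\bm a)$. Observations are drawn afresh in each round and may be correlated across players. Under \emph{bandit feedback} the observation is the reward alone. A real reward $r\in[0,1]$ fits this model, because the player can replace it with a coin of bias $r$. We write $\|\cdot\|$ for the maximum norm and $\TV$ for total variation distance. The notation $\tO$ hides factors polylogarithmic in the displayed parameters and in $1/\delta$, and $\epsilon,\delta\in(0,1)$ throughout.

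\noindent\textbf{Nash Equilibrium and Regret.} For a product of mixed strategies $\pi$, let
\[
\Gap(\pi)=\max_{i\in[m]}\max_{a\in\A_i}\big(u_i(a,\pi_{-i})-u_i(\pi)\big).
\]
We call $\pi$ an \emph{$\epsilon$-approximate Nash equilibrium} if $\Gap(\pi)\le\epsilon$. Let $\pi^t$ be the law of the joint action in round $t$ given the past. The \emph{Nash regret} is $\sum_{t\le T}\Gap(\pi^t)$, and the \emph{individual regret} of player $i$ is $\max_a\sum_{t\le T}(u_i(a,\pi^t_{-i})-u_i(\pi^t))$.

\noindent\textbf{Succinct Games.} The distance between two games with the same action sets is $\max_{i,\bm a}\TV(P_i(\cdot\mid\bm a),P_i'(\cdot\mid\bm a))$. Games with different action sets are at infinite distance.

\begin{definition}\label{def:length}
A class $\cG$ of $m$-player games has \emph{description length} $D\ge m$ if, for every $\kappa\in(0,1/2]$, there is a set of at most $\kappa^{-D}$ games such that each member of $\cG$ is within distance $\kappa$ of one of them. We call such a set a \emph{$\kappa$-cover}.
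\end{definition}

\begin{definition}
A class with bandit feedback is \emph{$d$-linear} if every action set comes with a known feature map $\phi$ into $\R^d$, and in every game of the class $u_i(\bm a)=\inner{\phi(a_i),g_i(a_{-i})}$ for some arbitrary function $g_i$.
\end{definition}

In a congestion game, $\phi(a_i)$ is the indicator vector of the facilities in $a_i$. Any class with bandit feedback and at most $A$ actions per player is $A$-linear.

\noindent\textbf{Decentralized Algorithms.} All players start in the same round and run the same program, which may depend on $\cG$, $\epsilon$ and $\delta$. A player's only inputs are her action set, her private coins, and her own past actions and observations. At the end she outputs a mixed strategy $\pi_i$.

\section{Decentralized Algorithm for Fixed Points}\label{sec:fixed}

We first solve an abstract problem with no sampling in it. Let $\cC$ be a finite set of \emph{systems}. A system $C$ gives the $m$ players distinct \emph{roles} $\rho_1^C,\dots,\rho_m^C$, where each role $\rho$ has an associated cube $Z_\rho=[0,1]^{k_\rho}$. It also specifies continuous maps
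\[
\theta_i^C:\ Z_{\rho_1^C}\times\dots\times Z_{\rho_m^C}\to Z_{\rho_i^C},\qquad i\in[m].
\]
One system $C$ is true, and each player knows only $\cC$ and her role. In a \emph{stage}, player $i$ privately chooses a \emph{forecast} $z_i$ in her cube and receives a vector $y_i$ with $\|y_i-\theta_i^C(z)\|\le\eta$. The errors may be adversarial. The goal is to make $z_i$ close to $\theta_i^C(z)$ for all $i$ at once. Set
\[
L=\big\lceil\log_2(64m^2|\cC|^2)\big\rceil,\qquad b=256m^2\eta .
\]
Our method is Algorithm~\ref{alg:fixed}, and we describe its four components in turn.

\paragraph{Records and Worlds.} After each stage a player compresses $y_i$ to a \emph{signal} from a finite set. Her \emph{record} is her role followed by her signals so far. Each record $\tau$ carries a forecast $z_\tau$ and is either \emph{searching} or \emph{content}. A \emph{world} $\omega=(C,\tau_1,\dots,\tau_m)$ is a system together with records that the players could hold in it. These records are distinct because the roles are, and we write $\tau\in\omega$ for any one of them. For $\tau=\tau_i$, let
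\[
\theta_{\omega,\tau}=\theta_i^C(z_{\tau_1},\dots,z_{\tau_m}),\qquad \err(\omega,\tau)=\|z_\tau-\theta_{\omega,\tau}\|.
\]
Each world is \emph{live} or \emph{settled}. The live worlds form a set $\W$ and have masses $\mu(\omega)>0$, and $\W_\tau$ denotes those that contain $\tau$. This bookkeeping follows all worlds at once, so it does not depend on the true system or on the noise. It is a table that is fixed before play, in which each player looks up her own record.

\paragraph{Median Forecasts.} The searching records receive forecasts that solve the simultaneous equations
\begin{equation}\label{eq:median}
z_\tau=\med\{\theta_{\omega,\tau}:\omega\in\W_\tau\}\qquad\text{for every searching }\tau,
\end{equation}
where $\med$ is the coordinatewise lower median with respect to $\mu$. The right side is continuous in the forecasts, so a solution exists by Brouwer's theorem.

\paragraph{Rounded Signals.} Without noise, a searching player with a wrong forecast would rule out half of the mass of $\W_\tau$. With noise, her signal becomes a new unknown for everyone else, and uncertainty could grow faster than it is removed. We therefore round $y_i$ so that the noise rarely matters. The holder of $\tau$ computes the signal
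\begin{equation}\label{eq:signal}
\begin{cases}
\argmin_{\omega'\in\W_\tau}\big(\|y_i-\theta_{\omega',\tau}\|-\xi_{\tau,\omega'}\big)&\text{if $\tau$ is searching},\\
\textsf{stay}\text{ if }\|y_i-z_\tau\|\le\lambda_\tau,\text{ and }\textsf{wake}\text{ otherwise}&\text{if $\tau$ is content},
\end{cases}
\end{equation}
with ties broken in a fixed order. The shifts $\xi$ and the thresholds $\lambda$ are part of the table. After \textsf{stay} the new record is content and keeps its forecast, and after any other signal it is searching.

A signal is \emph{possible} for $(\omega,\tau)$ if some $y_i$ within $\eta$ of $\theta_{\omega,\tau}$ produces it. The \emph{children} of a live world are obtained by appending a possible signal to each of its records. They share its mass equally.

\paragraph{Settling.} Halving alone shows that most stages are accurate, but the players cannot tell which ones. To reach a definite answer, we occasionally freeze the forecasts of the worlds that are already accurate. Define
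\begin{equation}\label{eq:weight}
\nu(\tau)=\begin{cases}\mu(\W_\tau)&\tau\text{ searching},\\ 2\mu(\W_\tau)&\tau\text{ content},\end{cases}
\qquad w(\omega)=\frac1{\mu(\omega)}\prod_{\tau\in\omega}\nu(\tau)^{1/m},\qquad \Psi=\sum_{\omega\in\W}w(\omega).
\end{equation}
We freeze only when the accurate worlds carry most of $\Psi$. A player in one of the other worlds resumes her search once she sees that her forecast is wrong.

\begin{algorithm}[t]
\caption{Median Forecasting}\label{alg:fixed}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\cC$, set of systems; $\eta$, noise level; the player's own role
\STATE \textbf{Initialize:} $\W\leftarrow\{(C,\rho_1^C,\dots,\rho_m^C):C\in\cC\}$; $\mu\equiv1$; all records searching; tolerance $\beta\leftarrow(2L+1)b$
\WHILE{$\W\neq\emptyset$}
\STATE Give the searching records forecasts that solve \eqref{eq:median}
\STATE Call $\omega\in\W$ \emph{good} if $\err(\omega,\tau)\le\beta+b$ for all $\tau\in\omega$
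\IF{$\sum_{\omega\text{ good}}w(\omega)\ge\frac34\Psi$}
\STATE Settle the good worlds, make every record content, and set $\beta\leftarrow\beta+b$\label{line:settle}
\ELSE
\STATE Choose $\xi_{\tau,\omega'}\in[0,Lb]$ and $\lambda_\tau\in[\beta+\eta,\beta+b-\eta]$ as in Lemma~\ref{lem:progress}\label{line:choose}
\STATE Play a stage with the forecast of one's own record, and append the signal \eqref{eq:signal} to that record
\STATE Replace each live world by its children, and append \textsf{stay} to the records of each settled world
\ENDIF
\ENDWHILE
\RETURN the forecast of one's own record
\end{algorithmic}
\end{algorithm}

The following guarantee is proved in Appendix~\ref{app:fixed}.

\begin{theorem}\label{thm:fixed}
Algorithm~\ref{alg:fixed} plays a fixed number of stages, which is at most $16mL$. For every true system $C\in\cC$ and all errors of size at most $\eta$, the final forecasts satisfy
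\[
\|z_i-\theta_i^C(z)\|\le768\,m^2L\,\eta\qquad\text{for all }i\in[m].
\]
Moreover, before each stage, player $i$ knows a list of at most $2^L$ values of the maps $\theta$ that contains the current value of $\theta_i^C(z)$.
\end{theorem}

\begin{remark}
The bounds depend neither on the dimensions $k_\rho$ nor on a modulus of continuity. This allows the forecasts in the next section to have exponentially many coordinates.
\end{remark}

\section{Decentralized Algorithms for Succinct Games}\label{sec:games}

To apply Theorem~\ref{thm:fixed} to a class $\cG$ we need three ingredients.
\begin{itemize}
\item A \emph{statistic} $\vartheta_i^G(\pi_{-i})$ describes what player $i$ faces in the game $G$. It is continuous in $\pi_{-i}$ and lies in a cube determined by her action set.
\item A continuous \emph{response map} $\sigma$ turns a forecast of the statistic into a strategy.
\item A \emph{probe} is an $n$-round procedure that estimates the statistic while the others play fixed strategies.
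\end{itemize}
A system is a game $C$ from a fine cover of $\cG$, together with distinct \emph{tags} in $[\lceil m^2/\delta\rceil]$ for its players. A role is an action set with a tag, and $\theta_i^C(z)=\vartheta_i^C\big((\sigma(z_j))_{j\ne i}\big)$. Algorithm~\ref{alg:games} implements each stage by sampling. The players probe in random blocks, so that most probes do not overlap, and a median removes the effect of those that do. The proofs for this section are in Appendix~\ref{app:games}.

\begin{algorithm}[t]
\caption{Median Forecasting with Exploration}\label{alg:games}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\alpha$, accuracy; $\delta$, confidence; the player's own action set
\STATE \textbf{Initialize:} draw a uniform tag; start Algorithm~\ref{alg:fixed} with $\eta=\alpha/(768m^2L)$
\FOR{each stage of Algorithm~\ref{alg:fixed}, with own forecast $z_i$}
\FOR{block $1,\dots,J$, where $J=\lceil50m\ln(32m^2L/\delta)\rceil$}
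\STATE With probability $\frac1{10m}$ run the probe; otherwise draw actions from $\sigma(z_i)$ for $n$ rounds
\ENDFOR
\STATE $y_i\leftarrow$ coordinatewise median of the outputs of one's own probes in this stage
\ENDFOR
\RETURN $\pi_i=\sigma(z_i)$ for the final forecast $z_i$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm for Linear Rewards}

Here the statistic is the player's vector of expected rewards, and her response is a smoothed best response:
\begin{equation}\label{eq:linear}
\vartheta_i^G(\pi_{-i})=\big(u_i^G(a,\pi_{-i})\big)_{a\in\A_i},\qquad
\sigma(z)=\argmax_{q\in\Delta(\A_i)}\big(\inner{q,z}-\alpha\|q\|_2^2\big).
\end{equation}
As in \citet{cui2022}, exploration uses a G-optimal design.

\begin{theorem}\label{thm:linear}
Let $\cG$ be a $d$-linear class with description length $D$. There is a decentralized algorithm that, in every game of $\cG$, outputs an $\epsilon$-approximate Nash equilibrium with probability at least $1-\delta$ after
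\[
\tO\big(m^6d^2D^3/\epsilon^2\big)\ \text{rounds}.
\]
\end{theorem}

\begin{remark}
Consider congestion games with facility rewards in $[0,1]$, whose action sets are commonly known or are the paths of a network. After dividing rewards by $F$, we apply Theorem~\ref{thm:linear} with $d=F$, $D=\tO(mF)$ and accuracy $\epsilon/F$. This gives the entry $m^9F^7/\epsilon^2$ of Table~\ref{tab:compare}.
\end{remark}

\subsection{Algorithm for General Feedback}

An \emph{$(\epsilon,N)$-learner} for $\cG$ is a single-agent algorithm that takes the player's action set as input and has the following property. For every $G\in\cG$, every $i$ and all fixed mixed strategies $\pi_{-i}$, after $N$ rounds it outputs an action $\hat a$ with $\E\,u_i(\hat a,\pi_{-i})\ge\max_au_i(a,\pi_{-i})-\epsilon$.

Such a learner need not estimate the reward of every action, so we let each player forecast the output of her own learner. Identify a distribution $q$ on $\A_i$ with the vector $(q(E))_{E\subseteq\A_i}$, so that $\|q-q'\|=\TV(q,q')$. We take
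\begin{equation}\label{eq:general}
\vartheta_i^G(\pi_{-i})=\text{the law of }\hat a,\qquad
\sigma(z)=\argmin_{q\in\Delta(\A_i)}\Big(\|q-z\|+\alpha\sum_aq(a)^2\Big).
\end{equation}

\begin{theorem}\label{thm:general}
Let $\cG$ have description length $D$ and an $(\epsilon,N)$-learner. There is a decentralized algorithm that, in every game of $\cG$, outputs a $2\epsilon$-approximate Nash equilibrium with probability at least $1-\delta$ after
\[
\tO\big(m^6D^4N/\epsilon^2\big)\ \text{rounds}.
\]
\end{theorem}

\begin{remark}
Both hypotheses are needed. Games with two actions per player have $d=2$ and $D=m2^m$, and for a constant $\epsilon$ they require $2^{\Omega(m)}=D^{\Omega(1)}$ payoff queries \citep{rubinstein2016}. For the second hypothesis, take $\A_1=\A_2=\{0,1\}^k$ and a secret $x\in\{0,1\}^k$, with $u_1=\mathbf 1\{a_1=x\}$ and $u_2=1-\|a_2-x\|_1/k$. Then $D=k$, and a central authority finds $x$ from the second player's rewards in $\poly(k)$ rounds. The first player sees only zeros until she plays $x$, so on her own she needs $\Omega(2^k)$ rounds. Finally, the factor $\epsilon^{-2}$ in Theorem~\ref{thm:linear} is necessary even for one player with two actions.
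\end{remark}

\subsection{Regret Analysis}

After running Algorithm~\ref{alg:games}, a player can keep her output for as long as her estimated regret stays small. This standard safeguard protects her from opponents who do not follow the algorithm.

\begin{corollary}\label{cor:regret}
Let $\cG$ be as in Theorem~\ref{thm:linear}. For every horizon $T$ there is a decentralized algorithm for which each of the following holds with probability at least $1-\delta$. If all players run it, the Nash regret is $\tO(m^2d^{2/3}D\,T^{2/3})$. If player $i$ runs it, her individual regret obeys the same bound however the others behave.
\end{corollary}

The players also need not know a class. Say that a game with bandit feedback has \emph{circuit size} $s$ if $m\le s$, each $\A_i=[A_i]$ has $A_i\le s$, and a Boolean circuit with at most $s$ gates, counting inputs and outputs, computes the binary expansions of the mean rewards from the joint action.

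\begin{corollary}\label{cor:universal}
There is one learning rule, whose only inputs are $\delta$ and the player's own number of actions, with the following property. If all players use it in a game of circuit size $s$, then with probability at least $1-\delta$ the Nash regret is $\tO(s^{14}+T^{13/14})$ for all $T$.
\end{corollary}

\section{Extension to Markov Games}\label{sec:markov}

\subsection{Problem Formulation}

\textbf{General-sum Markov Games.} There are $S$ states, a fixed initial state, a horizon $H$ and at most $A$ actions per player. A round is now an episode. A player sees the states, her own actions and her own rewards, which we again take to be binary. A Markov policy maps each step and state to a mixed action. Let $V_i(\pi)$ be the expected total reward of player $i$. A product of Markov policies is an \emph{$\epsilon$-approximate Markov Nash equilibrium} if no player can increase $V_i$ by more than $\epsilon$ by changing her policy. It suffices to consider Markov deviations, because a player who faces Markov opponents is in an MDP. The distance between two games is the largest total variation distance between the laws of the pair (own reward, next state), over all players, steps, states and joint actions. Definition~\ref{def:length} then applies unchanged.

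\noindent\textbf{Independent Markov Congestion Games (IMCGs).} In this model of \citet{cui2022}, actions are sets of facilities and the state is a tuple $s=(s^f)_{f\in[F]}$ with $s^f\in\mathcal S^f$. Let $n^f$ be the number of players who use $f$. At step $h$ the facilities move independently according to kernels $P_h^f(\cdot\mid s^f,n^f)$. Facility $f$ yields a reward in $[0,1]$ with mean $r_h^f(s^f,n^f)$. Each player sees the state and the sum of the rewards of her facilities. We write $\bar S=\sum_f|\mathcal S^f|$.

\subsection{Theoretical Guarantee}

For general Markov games, the statistic is the transition kernel of the player's MDP, with each row scaled by the largest probability with which she can reach it. The proof is in Appendix~\ref{app:markov}.

\begin{theorem}\label{thm:markov}
For every class of Markov games with description length $D$, there is a decentralized algorithm that outputs an $\epsilon$-approximate Markov Nash equilibrium with probability at least $1-\delta$ after $\tO(\poly(S,A,H)\,m^6D^3/\epsilon^2)$ episodes.
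\end{theorem}

In an IMCG both $S$ and $A$ can be exponential in $F$, so we use a different algorithm. The players learn the transitions from the states, which all of them see. Each then learns her own value function and passes it, through her choice of policy, to the players whose rewards she can affect. The proof is in Appendix~\ref{app:imcg}.

\begin{theorem}\label{thm:imcg}
Suppose that the players of an IMCG know their indices and all action sets. There is an algorithm, in which each player sees only the states and her own actions and rewards, that outputs an $\epsilon$-approximate Markov Nash equilibrium with probability at least $1-\delta$ after $\tO(\poly(m,F,\bar S,H)/\epsilon^2)$ episodes.
\end{theorem}

\section{Conclusion}

We have shown that decentralized players can learn a Nash equilibrium from polynomially many samples whenever the game has a short description and best responses can be learned. Potential functions and monotonicity make simple dynamics work, but sample efficiency does not depend on them.

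We have not optimized the exponents of $m$ and $D$, and it is open whether the dependence on $D$ can be made linear. It would also be valuable to replace our table by a polynomial-time procedure with access to an equilibrium solver, and to remove the assumption that all players start together.

\begin{thebibliography}{99}
\small
\bibitem[Awerbuch and Kleinberg(2004)]{awerbuch2004} B. Awerbuch and R. Kleinberg. Adaptive routing with end-to-end feedback: Distributed learning and geometric approaches. In \emph{STOC}, 2004.
\bibitem[Babichenko(2012)]{babichenko2012} Y. Babichenko. Completely uncoupled dynamics and Nash equilibria. \emph{Games and Economic Behavior}, 76(1), 2012.
\bibitem[Babichenko and Rubinstein(2017)]{babichenko2017} Y. Babichenko and A. Rubinstein. Communication complexity of approximate Nash equilibria. In \emph{STOC}, 2017.
\bibitem[Boursier and Perchet(2019)]{boursier2019} E. Boursier and V. Perchet. SIC-MMAB: Synchronisation involves communication in multiplayer multi-armed bandits. In \emph{NeurIPS}, 2019.
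\bibitem[Chen et~al.(2009)]{chen2009} X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{Journal of the ACM}, 56(3), 2009.
\bibitem[Chen et~al.(2024)]{chen2024} X. Chen, Y. Li, and M. Yannakakis. Computing a fixed point of contraction maps in polynomial queries. In \emph{STOC}, 2024.
\bibitem[Cui et~al.(2022)]{cui2022} Q. Cui, Z. Xiong, M. Fazel, and S. S. Du. Learning in congestion games with bandit feedback. In \emph{NeurIPS}, 2022.
\bibitem[Cui et~al.(2023)]{cui2023} Q. Cui, K. Zhang, and S. S. Du. Breaking the curse of multiagents in a large state space: RL in Markov games with independent linear function approximation. arXiv:2302.03673, 2023.
\bibitem[Dadi et~al.(2024)]{dadi2024} L. Dadi, I. Panageas, S. Skoulakis, L. Viano, and V. Cevher. Polynomial convergence of bandit no-regret dynamics in congestion games. arXiv:2401.09628, 2024.
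\bibitem[Devroye and Lugosi(2001)]{devroye2001} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem[Dong et~al.(2024)]{dong2024} J. Dong, B. Wang, and Y. Yu. Convergence to Nash equilibrium and no-regret guarantee in (Markov) potential games. In \emph{AISTATS}, 2024.
\bibitem[Etesami(2026)]{etesami2026} S. R. Etesami. High-probability Nash regret for decentralized learning in Markov $\alpha$-potential games: Episodic and fully online asynchronous algorithms with applications to Markov congestion games. arXiv:2609.14959, 2026.
\bibitem[Foster et~al.(2023)]{foster2023} D. J. Foster, D. P. Foster, N. Golowich, and A. Rakhlin. On the complexity of multi-agent decision making: From learning in games to partial monitoring. arXiv:2305.00684, 2023.
\bibitem[Foster and Young(2006)]{foster2006} D. P. Foster and H. P. Young. Regret testing: Learning to play Nash equilibrium without knowing you have an opponent. \emph{Theoretical Economics}, 1(3), 2006.
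\bibitem[Germano and Lugosi(2007)]{germano2007} F. Germano and G. Lugosi. Global Nash convergence of Foster and Young's regret testing. \emph{Games and Economic Behavior}, 60(1), 2007.
\bibitem[Goldberg and Roth(2016)]{goldberg2016} P. W. Goldberg and A. Roth. Bounds for the query complexity of approximate equilibria. \emph{ACM Transactions on Economics and Computation}, 4(4), 2016.
\bibitem[Hart and Mansour(2010)]{hart2010} S. Hart and Y. Mansour. How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. \emph{Games and Economic Behavior}, 69(1), 2010.
\bibitem[Impagliazzo et~al.(2022)]{impagliazzo2022} R. Impagliazzo, R. Lei, T. Pitassi, and J. Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.
\bibitem[Jin et~al.(2018)]{jin2018} C. Jin, Z. Allen-Zhu, S. Bubeck, and M. I. Jordan. Is Q-learning provably efficient? In \emph{NeurIPS}, 2018.
\bibitem[Jin et~al.(2021)]{jin2021} C. Jin, Q. Liu, Y. Wang, and T. Yu. V-learning: A simple, efficient, decentralized algorithm for multiagent RL. arXiv:2110.14555, 2021.
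\bibitem[Jordan(1991)]{jordan1991} J. S. Jordan. Bayesian learning in normal form games. \emph{Games and Economic Behavior}, 3(1), 1991.
\bibitem[Kalai and Lehrer(1993)]{kalai1993} E. Kalai and E. Lehrer. Rational learning leads to Nash equilibrium. \emph{Econometrica}, 61(5), 1993.
\bibitem[Lattimore and Szepesv\'ari(2020)]{lattimore2020} T. Lattimore and C. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem[Leike et~al.(2016)]{leike2016} J. Leike, J. Taylor, and B. Fallenstein. A formal solution to the grain of truth problem. In \emph{UAI}, 2016.
\bibitem[Littlestone(1988)]{littlestone1988} N. Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.
\bibitem[Michou et~al.(2026)]{michou2026} K. Michou, M. Kontalexi, and D. Fotakis. Last-iterate equilibrium learning in symmetric congestion games under semi-bandit feedback. arXiv:2611.34861, 2026.
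\bibitem[Miller et~al.(2013)]{miller2013} G. L. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.
\bibitem[Miller et~al.(2015)]{miller2015} G. L. Miller, R. Peng, A. Vladu, and S. C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.
\bibitem[Panageas et~al.(2023)]{panageas2023} I. Panageas, S. Skoulakis, L. Viano, X. Wang, and V. Cevher. Semi bandit dynamics in congestion games: Convergence to Nash equilibrium and no-regret guarantees. In \emph{ICML}, 2023.
\bibitem[Rubinstein(2016)]{rubinstein2016} A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. In \emph{FOCS}, 2016.
\bibitem[Song et~al.(2022)]{song2022} Z. Song, S. Mei, and Y. Bai. When can we learn general-sum Markov games with a large number of players sample-efficiently? In \emph{ICLR}, 2022.
\bibitem[Young(2009)]{young2009} H. P. Young. Learning by trial and error. \emph{Games and Economic Behavior}, 65(2), 2009.
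\bibitem[Zinkevich(2003)]{zinkevich2003} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Analysis for Algorithm~\ref{alg:fixed}}\label{app:fixed}

Every live world satisfies $\nu(\tau)\ge\mu(\omega)$ for all $\tau\in\omega$. Hence $w(\omega)\ge1$, and $|\W|\le\Psi$ at all times. Initially $\nu(\tau)\le|\cC|$, so $\Psi\le|\cC|^2$. We show that every iteration decreases $\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\textbf{Step 1, settled worlds.} We claim that in every settled world, all records are content and all errors are at most the current $\beta$. This holds right after the world is settled in line~\ref{line:settle}, and $\beta$ never decreases. Suppose that it holds before a stage. A vector $y_i$ within $\eta$ of $\theta_{\omega,\tau}$ then satisfies $\|y_i-z_\tau\|\le\beta+\eta\le\lambda_\tau$. So \textsf{stay} is the only possible signal, and the forecasts and errors of this world do not change. This proves the claim.

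It follows by induction that the true system and the players' actual records always form a live or settled world. It also follows that a searching record occurs only in live worlds, so the median in \eqref{eq:median} is over a nonempty set. By Lemma~\ref{lem:median}, the right side of \eqref{eq:median} is a continuous map from a finite product of cubes to itself, so \eqref{eq:median} has a solution.

\textbf{Step 2, progress.} In line~\ref{line:settle}, the worlds that remain live had total weight at most $\Psi/4$. Their masses are unchanged and each $\nu(\tau)$ at most doubles. So each of their weights at most doubles, and $\Psi$ is at least halved. In a stage, Lemma~\ref{lem:progress} shows that $\Psi$ is multiplied by at most $e^{-1/(16m)}$. In particular $\Psi\le|\cC|^2$ throughout, as that lemma requires.

\textbf{Step 3, counting.} We have $\Psi\ge1$ whenever $\W\ne\emptyset$, and $\W$ is nonempty after every stage. So there are at most $16m\ln(|\cC|^2)\le16mL$ stages. Line~\ref{line:settle} is executed at most $\log_2(|\cC|^2)+1\le L-1$ times, so $\beta\le3Lb=768m^2L\eta$ at the end. At that point the true world is settled, and Step 1 gives the error bound.

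After $j$ executions of line~\ref{line:settle} we have $|\W|\le2^{-j}|\cC|^2$. The number of live and settled worlds together is therefore always at most $2|\cC|^2\le2^L$. The holder of $\tau$ takes as her list the vectors $\theta_{\omega,\tau}$ for those worlds that contain $\tau$.
\end{proof}

\subsection{Lemmas for a Single Stage}

We write $\nu^+$ and $\Psi^+$ for the values of $\nu$ and $\Psi$ after the stage.

\begin{lemma}\label{lem:halving}
Let the shifts and thresholds lie in the ranges of line~\ref{line:choose}. Let $\omega$ be live, let $\tau\in\omega$, and let $\tau^+$ extend $\tau$ by a signal that is possible for $(\omega,\tau)$. Then $\nu^+(\tau^+)\le\nu(\tau)$. If $\err(\omega,\tau)>\beta+b$, then $\nu^+(\tau^+)\le\nu(\tau)/2$.
\end{lemma}

\begin{proof}
Let $I\subseteq\W_\tau$ be the set of worlds for which this signal is possible, so that $\omega\in I$. Every new live world that contains $\tau^+$ is a child of a world in $I$. These new worlds therefore have total mass at most $\mu(I)\le\mu(\W_\tau)$. Since $\tau^+$ is content only if $\tau$ is, the first claim follows.

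Now let $\err(\omega,\tau)>\beta+b$. If $\tau$ is content, every $y_i$ within $\eta$ of $\theta_{\omega,\tau}$ has $\|y_i-z_\tau\|>\beta+b-\eta\ge\lambda_\tau$. So the signal is \textsf{wake}, and the factor $2$ in \eqref{eq:weight} disappears.

If $\tau$ is searching, the signal is a world $\omega'\in\W_\tau$. Take any $\bar\omega\in I$, and a vector $y$ within $\eta$ of $\theta_{\bar\omega,\tau}$ that produces $\omega'$. Comparing $\omega'$ with $\bar\omega$ in \eqref{eq:signal} gives $\|y-\theta_{\omega',\tau}\|\le\eta+Lb$. Thus all vectors $\theta_{\bar\omega,\tau}$ with $\bar\omega\in I$ lie in the box of radius $Lb+2\eta$ around $\theta_{\omega',\tau}$. If $\mu(I)>\mu(\W_\tau)/2$, Lemma~\ref{lem:median} puts $z_\tau$ in the same box. Then $\err(\omega,\tau)\le2Lb+4\eta\le\beta$, a contradiction. Hence $\mu(I)\le\mu(\W_\tau)/2$.
\end{proof}

\begin{lemma}\label{lem:progress}
Suppose that $\Psi\le|\cC|^2$ and that the good worlds have total weight less than $\frac34\Psi$. Then there are shifts and thresholds in the ranges of line~\ref{line:choose} for which $\Psi^+\le e^{-1/(16m)}\Psi$.
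\end{lemma}

\begin{proof}
Let $c_\omega=1$ for good worlds and $c_\omega=2^{-1/m}\le1-\frac1{2m}$ for the other live worlds. Then
\begin{equation}\label{eq:gain}
\sum_{\omega\in\W}c_\omega w(\omega)\le\Big(1-\frac1{8m}\Big)\Psi\le e^{-1/(8m)}\Psi .
\end{equation}
Suppose that $\omega$ has $B(\omega)$ children. Each has mass $\mu(\omega)/B(\omega)$, so by Lemma~\ref{lem:halving} each has weight at most $B(\omega)c_\omega w(\omega)$. For all shifts and thresholds in the allowed ranges, we get
\begin{equation}\label{eq:branch}
\Psi^+\le\sum_{\omega\in\W}B(\omega)^2c_\omega w(\omega).
\end{equation}

Now draw all shifts and thresholds independently. Let each $\xi_{\tau,\omega'}$ be exponential with mean $b$, and let each $\lambda_\tau$ be uniform in its range. Put $q=2\eta/b=1/(128m^2)$. For $\tau\in\omega$ we define an upper bound $B_{\omega,\tau}$ on the number of possible signals.

If $\tau$ is searching, let $x_{\omega'}=\xi_{\tau,\omega'}-\|\theta_{\omega,\tau}-\theta_{\omega',\tau}\|$ for $\omega'\in\W_\tau$. Replacing $\theta_{\omega,\tau}$ by $y_i$ changes each of these numbers by at most $\eta$. So a possible signal $\omega'$ satisfies $x_{\omega'}\ge\max_{\omega''}x_{\omega''}-2\eta$. Let $B_{\omega,\tau}$ be the number of such $\omega'$. Lemma~\ref{lem:shifts} gives $\E B_{\omega,\tau}^2\le1+4q$.

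If $\tau$ is content, both signals are possible only when $|\lambda_\tau-\err(\omega,\tau)|\le\eta$. Let $B_{\omega,\tau}$ be $2$ in that case and $1$ otherwise. Then $\E B_{\omega,\tau}^2\le1+3\cdot\frac{2\eta}{b-2\eta}=1+\frac{3q}{1-q}\le1+4q$.

The $m$ records of a world are distinct, so their variables $B_{\omega,\tau}$ are independent. Hence $\E\prod_{\tau\in\omega}B_{\omega,\tau}^2\le(1+4q)^m\le e^{1/(32m)}$.

There are at most $m|\W|\le m|\cC|^2$ shifts, and each exceeds $Lb$ with probability $e^{-L}$. So all of them lie in $[0,Lb]$ with probability at least $1-\frac1{64m}\ge e^{-1/(32m)}$. Conditionally on this event, \eqref{eq:gain} shows that
\[
\sum_{\omega\in\W}c_\omega w(\omega)\prod_{\tau\in\omega}B_{\omega,\tau}^2
\]
has expectation at most $e^{1/(32m)}e^{1/(32m)}e^{-1/(8m)}\Psi=e^{-1/(16m)}\Psi$. Fix an outcome in the event for which the sum is at most this value, and apply \eqref{eq:branch}.
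\end{proof}

The randomness in this proof only establishes existence. The chosen values are written into the table, so the players need no common coins.

\subsection{Technical Lemmas}

\begin{lemma}\label{lem:median}
Fix positive masses with total $M$. The coordinatewise lower median of finitely many vectors with these masses is continuous in the vectors. If vectors of total mass more than $M/2$ lie in an axis-parallel box, then so does the median.
\end{lemma}

\begin{proof}
In one coordinate the lower median is $\min_{J}\max_{s\in J}x_s$, where $J$ ranges over the index sets of mass at least $M/2$. This is continuous. Suppose that $I$ has mass more than $M/2$ and that its values lie in $[l,u]$. Taking $J=I$ shows that the median is at most $u$. Every $J$ meets $I$, so the median is at least $l$.
\end{proof}

\begin{lemma}\label{lem:shifts}
Let $d_1,\dots,d_k\in\R$, and let $x_s=\xi_s-d_s$, where the $\xi_s$ are independent exponential variables with mean $b$. Let $B$ be the number of $s$ with $x_s\ge\max_{s'}x_{s'}-2\eta$. If $q=2\eta/b\le1/8$, then $\E B^2\le1+4q$.
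\end{lemma}

\begin{proof}
Fix $1\le j<k$. Condition on the set $J$ of indices of the $j$ largest values, and on all values outside $J$. Let $v$ be the largest value outside $J$. The variables $x_s$ with $s\in J$ are then independent, and each is conditioned only on exceeding $v$. By memorylessness, $x_s$ is $\max(v,-d_s)$ plus an exponential variable with mean $b$. The event $B>j$ requires $x_s\le v+2\eta$ for all $s\in J$, which has probability at most $(1-e^{-q})^j\le q^j$. Therefore
\[
\E B^2=1+\sum_{j\ge1}(2j+1)\Pr(B>j)\le1+\frac{q(3-q)}{(1-q)^2}\le1+4q.\qedhere
\]
\end{proof}

\section{Analysis for Algorithm~\ref{alg:games}}\label{app:games}

\subsection{Implementing the Stages}

We first choose the cover. Fix $\alpha\in(0,1)$ and a number $N\ge1$, to be specified in each application. Let $x=\alpha\delta/(2DN)$, and use a $\kappa$-cover with $\kappa=x^c$ for a large absolute constant $c$. Then $|\cC|\le\kappa^{-D}\lceil m^2/\delta\rceil^m$. Since $m\le D$, this gives $L=O(cD\log(1/x))$, and so $N\kappa/\eta=O(c\,x^{c-4})$. As $x\le1/2$, a large enough $c$ ensures
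\begin{equation}\label{eq:params}
L=\tO(D),\qquad 1/\eta=\tO(m^2D/\alpha),\qquad N\kappa\le\eta/4\le\alpha .
\end{equation}
From now on $G$ is the true game and $C$ is a cover game within distance $\kappa$ of it. A player who has no probe output in some stage, or whose record leaves the table, continues with arbitrary forecasts. The length of the algorithm is thus fixed in advance.

\begin{lemma}\label{lem:implement}
Suppose that the probe has the following property. When the other players follow fixed strategies $\pi_{-i}$ in $G$, and the probe is given a list of at most $2^L$ values of the statistic that contains $\vartheta_i^C(\pi_{-i})$, its output is within $\eta$ of $\vartheta_i^C(\pi_{-i})$ with probability at least $0.9$. Then Algorithm~\ref{alg:games} uses $\tO(m^2Dn)$ rounds, and with probability at least $1-\delta$ its outputs $\pi_i=\sigma(z_i)$ satisfy
\[
\|z_i-\vartheta_i^C(\pi_{-i})\|\le\alpha\qquad\text{for all }i\in[m].
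\]
\end{lemma}

\begin{proof}
The tags are distinct with probability at least $1-\delta/2$. In that case $C$ and the tags form a system of $\cC$, which we regard as the true system.

Condition on the history before a stage, and assume that all earlier vectors $y_j$ were accurate to within $\eta$. By Theorem~\ref{thm:fixed}, each player has a valid list. Fix a player $i$. For each block, let $X=1$ if she probes and her output is accurate, $X=-1$ if she probes and it is not, and $X=0$ otherwise. These variables are independent across blocks. Given that she probes, nobody else does with probability at least $0.9$, so her output is accurate with probability at least $0.8$. With $p=1/(10m)$,
\[
\E\,2^{-X}\le1-p+p\big(0.8\cdot\tfrac12+0.2\cdot2\big)=1-\frac1{50m}.
\]
By Markov's inequality, the sum of the $J$ variables is nonpositive with probability at most $e^{-J/(50m)}\le\delta/(32m^2L)$. If the sum is positive, a strict majority of her outputs are accurate, and so is $y_i$ by Lemma~\ref{lem:median}.

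A union bound over $m$ players and at most $16mL$ stages adds at most $\delta/2$ to the failure probability. Theorem~\ref{thm:fixed} now gives the error bound $768m^2L\eta=\alpha$. The number of rounds is at most $16mLJn=\tO(m^2Dn)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:linear} and~\ref{thm:general}}

The response maps in \eqref{eq:linear} and \eqref{eq:general} are continuous, because each is the unique optimizer of a jointly continuous function over a compact set.

For linear rewards we work in the span of the player's features. The Kiefer--Wolfowitz theorem \citep[Theorem 21.1]{lattimore2020} gives a distribution $q^\star$ on $\A_i$ whose matrix $\Sigma=\E_{q^\star}\phi\phi^\top$ satisfies $\phi(a)^\top\Sigma^{-1}\phi(a)\le d$ for all $a$. After a linear change of coordinates we may assume
\begin{equation}\label{eq:design}
\E_{a\sim q^\star}\,\phi(a)\phi(a)^\top=I,\qquad\|\phi(a)\|_2^2\le d\quad\text{for all }a\in\A_i .
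\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $\alpha=\epsilon/5$ and $N=1$. The statistic is multilinear in $\pi_{-i}$, and $\|\vartheta_i^G-\vartheta_i^C\|\le\kappa$.

The probe draws $n=\lceil40d^2/\eta^2\rceil$ actions $a_t$ from $q^\star$, forms $\hat g=\frac1n\sum_t\phi(a_t)r_t$, and outputs $(\inner{\phi(a),\hat g})_{a\in\A_i}$. Write $u_i^G(a,\pi_{-i})=\inner{\phi(a),g}$. By \eqref{eq:design}, $\E\hat g=g$ and $\E\|\hat g-g\|_2^2\le d/n$. So with probability at least $0.9$, every coordinate of the output is within $\sqrt d\sqrt{10d/n}\le\eta/2$ of $\vartheta_i^G$, and hence within $\eta$ of $\vartheta_i^C$.

Lemma~\ref{lem:implement} and \eqref{eq:params} now give $\|z_i-u_i^G(\cdot,\pi_{-i})\|\le2\alpha$. By \eqref{eq:linear}, $\inner{\pi_i,z_i}\ge\max_az_i(a)-\alpha$. Hence $\Gap(\pi)\le5\alpha=\epsilon$. The number of rounds is $\tO(m^2D\cdot d^2m^4D^2/\epsilon^2)$.
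\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\alpha=\epsilon/4$, and let $N$ be the number of rounds of the learner. We may assume that the learner is defined on all sequences of observations, so that it can be run in cover games too. Write $p^G$ and $p^C$ for its output laws against $\pi_{-i}$ in $G$ and $C$. They are polynomials in $\pi_{-i}$, and coupling the two runs round by round gives $\|p^G-p^C\|\le N\kappa\le\eta/4$.

The probe is the minimum distance estimate \citep{devroye2001}. For distributions $p,q$ in the list, let $E_{pq}=\{a:p(a)>q(a)\}$. There are at most $4^L$ such sets. The probe runs the learner $O(L/\eta^2)$ times and forms the empirical law $\hat p$ of the outputs. It returns the member $\hat q$ of the list that minimizes $\max_E|\hat q(E)-\hat p(E)|$, where $E$ ranges over these sets. By Hoeffding's inequality, with probability at least $0.9$ all of them satisfy $|\hat p(E)-p^G(E)|\le\eta/4$, and hence $|\hat p(E)-p^C(E)|\le\eta/2$. Since $p^C$ is in the list, all of them then satisfy $|\hat q(E)-p^C(E)|\le\eta$. The set $E_{\hat qp^C}$ attains the total variation distance, so $\|\hat q-p^C\|\le\eta$.

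Lemma~\ref{lem:implement} gives $\|z_i-p^C\|\le\alpha$ at the output profile. Comparing $\pi_i$ with $p^C$ in \eqref{eq:general} yields $\|\pi_i-z_i\|\le2\alpha$. Therefore $\TV(\pi_i,p^G)\le4\alpha=\epsilon$. Since $p^G$ is an $\epsilon$-best response to $\pi_{-i}$ and rewards lie in $[0,1]$, the strategy $\pi_i$ is a $2\epsilon$-best response. The number of rounds is $\tO(m^2D\cdot NL/\eta^2)=\tO(m^6D^4N/\epsilon^2)$.
\end{proof}

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:regret}]
Let $\epsilon=(m^6d^2D^3/T)^{1/3}$ and $\gamma=\epsilon/m$. The claimed bound is $\tO(\epsilon T)$, so we may assume $\epsilon<1$. A player first runs the algorithm of Theorem~\ref{thm:linear} with confidence parameter $\delta/2$. This takes $\tO(\epsilon T)$ rounds, whatever the others do.

In each later round she explores with probability $\gamma$ by drawing from $q^\star$. Otherwise she follows a base strategy with mean feature vector $x_t$, which initially is her output $\pi_i$. Let $\hat g_t=\phi(a_t)r_t/\gamma$ in exploration rounds and $\hat g_t=0$ in other rounds. By \eqref{eq:design}, the conditional mean $g_t$ of $\hat g_t$ satisfies $\inner{\phi(a),g_t}=u_i(a,\pi_{-i}^t)$. For any unit vector $v$ determined by the past, $\inner{v,\hat g_t}$ is bounded by $\sqrt d/\gamma$ and has conditional second moment at most $1/\gamma$.

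Apply Freedman's inequality to each coordinate direction and to the direction of $x_t$. With probability at least $1-\delta/(4m)$, for every interval $I$ of these rounds and every action $a$,
\begin{equation}\label{eq:freedman}
\Big|\sum_{t\in I}\inner{\phi(a)-x_t,\hat g_t-g_t}\Big|\le R,\qquad R=\tO\big(d\sqrt{T/\gamma}+d^{3/2}/\gamma\big)=\tO(\epsilon T).
\end{equation}
The player keeps $\pi_i$ until $\max_a\sum_t\inner{\phi(a)-x_t,\hat g_t}$ first exceeds $3\epsilon T+R$. From then on she updates $x_t$ by projected gradient ascent on the convex hull of the features, with gradients $\hat g_t$ and step size $\sqrt{\gamma/T}$.

Suppose that everyone follows this rule and that $\Gap(\pi)\le\epsilon$. Exploration changes the law of $a_{-i}$ by at most $m\gamma=\epsilon$ in total variation. So $\inner{\phi(a)-x_t,g_t}\le3\epsilon$ as long as nobody has switched, and by \eqref{eq:freedman} nobody ever does. Every later round then has gap at most $3\epsilon+\gamma$, which proves the bound on the Nash regret.

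Now let the others be arbitrary. By \eqref{eq:freedman}, the base strategy has regret at most $3\epsilon T+2R+1$ up to the switch. The convex hull has diameter at most $2\sqrt d$. By the bound of \citet{zinkevich2003}, the regret after the switch with respect to the vectors $\hat g_t$ is at most
\[
2d\sqrt{T/\gamma}+\tfrac12\sqrt{\gamma/T}\sum_t\|\hat g_t\|_2^2 .
\]
With probability at least $1-\delta/4$ there are $\tO(\gamma T)$ exploration rounds, and in each of them $\|\hat g_t\|_2^2\le d/\gamma^2$. The expression is then $\tO(d\sqrt{T/\gamma})=\tO(\epsilon T)$. Passing from $\hat g_t$ to $g_t$ adds $R$, and exploration adds at most $\gamma T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
There are $2^{O(s\log s)}$ games of circuit size $s$. Pad each to exactly $s$ players by adding players with one action and zero reward. The added players affect nobody, so the real players behave as if they were present. This class has $m=d=s$ and $D=O(s\log s)$, so Theorem~\ref{thm:linear} takes $\tO(s^{11}/\epsilon^2)$ rounds.

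In epoch $k\ge1$, the rule runs that algorithm for size $s_k=2^k$, accuracy $1/s_k$ and confidence parameter $\delta2^{-k}$. This takes a fixed number $\tO(s_k^{13})$ of rounds. It then plays the output for $s_k^{14}$ rounds. A player with more than $s_k$ actions plays arbitrarily in epoch $k$.

The epochs with $s_k<s$ have total length $\tO(s^{14})$. With probability at least $1-\delta$ all later epochs succeed, and each contributes $\tO(s_k^{13})$ to the Nash regret. An epoch that has begun by time $T$ has $s_k\le2T^{1/14}$. Summing over $k$ proves the claim.
\end{proof}

\section{Analysis for General-sum Markov Games}\label{app:markov}

Consider an MDP with $S$ states, at most $A$ actions and horizon $H$. Each step produces an outcome $o$ with law $P_h(\cdot\mid s,a)$. There are at most $2S$ outcomes, and the outcome determines the reward and the next state. Let $p_h(s)$ be the largest probability, over all policies, of being in $s$ at step $h$. Define
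\begin{equation}\label{eq:scaled}
\vartheta(h,s,a,o)=p_h(s)P_h(o\mid s,a)=\max_\pi{\Pr}^\pi(s_h=s,\ a_h=a,\ o_h=o).
\end{equation}
For $z$ in the corresponding cube, let $P_h^z(\cdot\mid s,a)$ be the distribution proportional to $z(h,s,a,\cdot)+\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Take $\alpha=\epsilon/(13H^2S^2)$ and $N=H$. Strategies are now Markov policies. Lemma~\ref{lem:implement} applies as stated, since its proof does not use the form of the strategies.

Let $\vartheta_i^G(\pi_{-i})$ be the vector \eqref{eq:scaled} for the MDP that player $i$ faces. Each coordinate is a maximum of finitely many polynomials in $\pi_{-i}$, so it is continuous. A coupling gives $\|\vartheta_i^G-\vartheta_i^C\|\le H\kappa\le\eta/4$.

Let $Q^z$ be the optimal action-value function of $P^z$. At step $h$ and state $s$, the response $\sigma(z)$ plays the distribution $q$ that maximizes $\inner{q,Q_h^z(s,\cdot)}-\alpha\|q\|_2^2$. This map is continuous. It loses at most $\alpha$ per step, so $\sigma(z)$ is $H\alpha$-optimal in $P^z$.

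The probe is the algorithm of Lemma~\ref{lem:kernel}(a) with accuracy $\eta/2$ and failure probability $0.1$. Lemma~\ref{lem:implement} then gives $\|z_i-\vartheta_i^G(\pi_{-i})\|\le2\alpha$ within the stated number of episodes.

Let $P$ be the true MDP of player $i$ against $\pi_{-i}$. By Lemma~\ref{lem:kernel}(b), for any policy the trajectory laws in $P$ and $P^{z_i}$ are at distance at most
\[
\sum_{h,s}p_h(s)\max_a\TV\big(P_h^{z_i}(\cdot\mid s,a),P_h(\cdot\mid s,a)\big)\le6HS^2\alpha .
\]
The two values of any policy thus differ by at most $6H^2S^2\alpha$. So player $i$ can gain at most $12H^2S^2\alpha+H\alpha\le\epsilon$ by deviating.
\end{proof}

\begin{lemma}\label{lem:kernel}
\emph{(a)} There is an algorithm, deterministic given the observed outcomes, that with probability at least $1-\delta$ returns a point of the cube within $\eta$ of $\vartheta$ after $\tO(\poly(S,A,H)/\eta^2)$ episodes.

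\noindent\emph{(b)} If $\|z-\vartheta\|\le2\alpha$, then $p_h(s)\TV(P_h^z(\cdot\mid s,a),P_h(\cdot\mid s,a))\le6S\alpha$ for all $h,s,a$.
\end{lemma}

\begin{proof}
(a) We estimate one coordinate at a time. Add to the state a bit that records whether the event in \eqref{eq:scaled} has occurred, and add a last step whose reward is this bit. All other rewards are zero. The optimal value of the new MDP is the desired coordinate. Q-learning with Hoeffding bonuses is deterministic, and with high probability its regret over $n$ episodes is $\tO(\sqrt{H^5SAn})$ \citep[Theorem 1]{jin2018}. By Azuma's inequality, its average return is within $\tO(\sqrt{H^5SA/n})$ of the optimal value. A union bound over the at most $2HS^2A$ coordinates finishes the proof.

(b) Let $v=z(h,s,a,\cdot)+\alpha$ and $p=p_h(s)$, and drop $h,s,a$ from the notation. Then $\|v-pP\|_1\le2S\cdot3\alpha$. Since $v=\|v\|_1P^z$, we get
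\[
p\|P^z-P\|_1\le\big|p-\|v\|_1\big|+\|v-pP\|_1\le2\|v-pP\|_1\le12S\alpha.\qedhere
\]
\end{proof}

\section{Analysis for Independent Markov Congestion Games}\label{app:imcg}

In this appendix a \emph{profile} is a product of Markov policies. We use barycentric spanners \citep{awerbuch2004}: every compact subset of $\R^d$ contains at most $d$ linearly independent vectors such that each of its elements is a combination of them with coefficients in $[-1,1]$. All arbitrary choices below are made by fixed rules, so players with the same data make the same choices.

\begin{proof}[Proof of Theorem~\ref{thm:imcg}]
Let $d=Hm\bar S$, $\zeta=\epsilon/(40md^2)$ and $\gamma=4d\zeta$. A \emph{batch} consists of $\tO(H^2F^2/\zeta^2)$ episodes of one profile. The algorithm uses a fixed number $\tO(\poly(m,d))$ of batches. By Hoeffding's inequality, with probability at least $1-\delta/2$, every player's average return in every batch is within $\zeta$ of her value.

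\textbf{Step 1, transitions.} For each facility $f$ and each load that it can have, fix a joint action that produces this load. Then $f$ is an MDP with state space $\mathcal S^f$ whose actions are loads and whose outcomes are next states. For each $f$ in turn, all players run the algorithm of Lemma~\ref{lem:kernel}(a) with accuracy $\alpha=\zeta/(6H^2F\bar S^2)$ and failure probability $\delta/(2F)$. They see the same states, so they select the same loads and obtain the same estimate $z$. Let $\hat P^f=P^z$ and $\hat P=\prod_f\hat P^f$.

Any profile acts on the MDP of $f$ as a randomized, history-dependent policy. So it reaches $s^f$ at step $h$ with probability at most $p_h^f(s^f)$. The distance between product distributions is at most the sum of the distances between their factors. By Lemma~\ref{lem:kernel}(b), for every profile the laws of the states and actions under $P$ and $\hat P$ are at distance at most $\sum_f6H|\mathcal S^f|^2\alpha\le\zeta/(HF)$.

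Let $\psi_i(\pi)\in\R^d$ have as its coordinate $(h,f,s^f,n)$ the probability, under $\pi$ and $\hat P$, that at step $h$ player $i$ uses $f$ while it has state $s^f$ and load $n\in[m]$. Every player knows the maps $\psi_i$. Let $r\in\R^d$ be the vector of mean facility rewards. Returns lie in $[0,HF]$, so $|\inner{\psi_i(\pi),r}-V_i(\pi)|\le\zeta$ for all profiles $\pi$.

\textbf{Step 2, values.} For each $i$, take a spanner of the compact set $\{\psi_i(\pi)\}_\pi$, and play one batch of each of its profiles $\pi^l$. Player $i$ rounds her average returns to multiples $v_l$ of $\zeta$, so that $|v_l-\inner{\psi_i(\pi^l),r}|\le3\zeta$. These numbers form her \emph{summary}, which has $\tO(d)$ bits. Let $\hat r_i$ solve the equations $\inner{\psi_i(\pi^l),\hat r_i}=v_l$, and put $\hat V_i(\pi)=\inner{\psi_i(\pi),\hat r_i}$. By the spanner property,
\begin{equation}\label{eq:values}
|\hat V_i(\pi)-V_i(\pi)|\le3d\zeta+\zeta\le\gamma\qquad\text{for all profiles }\pi.
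\end{equation}
The functions $\hat V_i$ are the values of a Markov game with kernel $\hat P$ and real rewards. Anyone who knows the summary of $i$ knows $\hat V_i$.

\textbf{Step 3, signalling.} For $j\ne i$, take a spanner of the compact set $\{\psi_i(\pi)-\psi_i(\pi'):\pi_{-j}=\pi'_{-j}\}$. This gives at most $d$ pairs of profiles, which every player knows. Draw an edge $j\to i$ if one of these pairs has $|\hat V_i(\pi)-\hat V_i(\pi')|>4\gamma$. If there is no such edge, then by the spanner property a change of policy by $j$ alone never changes $\hat V_i$ by more than $4d\gamma$.

To let $j$ send a bit, the players spend one batch on each of these pairs, for every $i\neq j$. The others follow $\pi_{-j}$, while $j$ follows $\pi_j$ or $\pi_j'$ according to the bit. By \eqref{eq:values}, the average return of $i$ is within $2\gamma$ of the value of $\hat V_i$ at the profile played. So if $j\to i$, then $i$ recovers the bit.

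The players make $m$ sweeps. In each sweep, every player in turn sends a table of fixed length with all the summaries that she knows. Call $j$ an \emph{ancestor} of $i$ if $j=i$ or there is a path from $j$ to $i$. After the sweeps, $i$ knows the summaries of all her ancestors. The edges into a player are determined by that player's summary, so $i$ also knows the graph on her ancestors.

\textbf{Step 4, equilibrium.} Fix a default policy for every player, and process the strongly connected components in topological order. For a component $K$, let its ancestors outside $K$ follow the policies already assigned to them, and let all non-ancestors follow their defaults. This leaves a finite-horizon Markov game among the members of $K$, with values $\hat V_i$. By backward induction it has a Markov Nash equilibrium, and we assign one to $K$. The assignment depends only on $\hat P$ and on the summaries of the ancestors of $K$. So each player can compute her own policy, which she outputs.

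Let $\pi$ be the output profile and let $i\in K$. The profile used to define the policies of $K$ differs from $\pi$ only at non-ancestors, and none of these has an edge to $i$. Changing their policies one at a time changes $\hat V_i$ by at most $4md\gamma$, whichever Markov policy $i$ follows. Together with \eqref{eq:values}, this shows that $i$ can gain at most $8md\gamma+2\gamma\le10md\gamma=\epsilon$ by deviating. Each of Steps 1 to 3 uses $\tO(\poly(m,F,\bar S,H)/\epsilon^2)$ episodes, and Step 4 uses none.
\end{proof}

\end{document}
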